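# Localization above the boson peak in dense ensembles of Euclidean random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenmodes of randomly placed particles coupled by Gaussian springs, a Euclidean random matrix model for vibrations in glass. Numerical diagonalization has suggested that the modes localize at the boson peak frequency $\omega_{\rm BP}\propto\sqrt n$, where $n$ is the density. We prove, in every dimension $d$ and for large $n$, that the spectrum is pure point with exponentially decaying eigenmodes at all frequencies above $\omega_{\rm BP}+2^{-1-d/4}(\sqrt{d\log\log n}+\varepsilon)$. We also prove that the participation ratio, averaged over all modes, is at most $C(\log n)^{(d+3)/2}/n$. At high density the peak is therefore not made of isotropic random vectors.

## I. Introduction

Whether the vibrations of a glass are extended or localized decides which of them can carry heat. Simulations cannot settle this alone, because a small participation ratio in a finite sample does not prove localization. It is therefore useful to have a model in which the question can be treated exactly.

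Euclidean random matrices (ERM) [1] provide such a model. Field theories for their averaged Green's function describe sound waves and Rayleigh damping [2–4], but do not decide whether individual modes are localized. Localization has been studied with a random-graph approximation [5], by numerical scaling [6], by percolation arguments at low density [7], and by diagonalizing random geometric graphs [8]. Baumgärtel, Vogel and Fuchs [9] diagonalized the ensemble with Gaussian springs and identified the central peak of its density of states with the boson peak. For large density they reported that the modes become localized at $\omega_{\rm BP}$, and that the peak consists of modes of the type found in the Gaussian orthogonal ensemble (GOE). These results on localization are numerical or approximate. The closest theorem known to us concerns the bottom of the spectrum of Schrödinger operators with Poisson potentials [10], whose kinetic term is not random.

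In this work we prove two statements about the ensemble of Ref. [9] at large density.

1. All modes above
$$\omega_{\rm BP}+2^{-1-d/4}\big(\sqrt{d\log\log n}+\varepsilon\big)$$
are exponentially localized (Theorem 1). This threshold differs from $\omega_{\rm BP}$ by a relative amount $O(\sqrt{\log\log n/n})$.
2. The mean participation ratio is at most $n^{-1+o(1)}$ (Theorem 2). This bound includes both sides of the peak.

The main difficulty is to come so close to the peak. The matrix has norm of order $n$, while the peak has width of order $\sqrt n$ in $\omega^2$, and each unit volume holds about $n$ modes that may resonate. We show that the tunnelling length is nevertheless only of order $\sqrt{\log n}$, and that the resonances communicate through a number of channels that is only a power of $\log n$.

## II. Model

The particle positions form a Poisson process $X\subset\mathbb R^d$ of density $n$. The spring function is $f(x)=e^{-|x|^2/2}$. For a configuration $Y$, the dynamical matrix on $\ell^2(Y)$ is

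$$(M_Y\psi)(x)=\sum_{y\in Y}f(x-y)\,[\psi(x)-\psi(y)].\tag{1}$$

Its eigenvalues are the squared frequencies $E=\omega^2$. We write $M_Y=D-F$, where $F_{xy}=f(x-y)$ and $D$ is diagonal with entries

$$V_Y(x)=\sum_{y\in Y}f(x-y).$$

We call $V_Y$ the local stiffness. Since the Fourier transform $\hat f$ is positive, $F\ge0$. The mean and variance of $V_X(x)$ at a fixed point $x$ are

$$E_0=\omega_{\rm BP}^2=n(2\pi)^{d/2},\qquad \sigma^2=n\pi^{d/2}.\tag{2}$$

Almost surely the number of particles within distance $R\ge1$ of the origin is $O(R^d)$. In particular, $M=M_X$ maps finitely supported vectors into $\ell^2(X)$. A weighted graph Laplacian with counting measure and this property is essentially self-adjoint on such vectors [11, Theorem 6].

The spectrum of $M$ is almost surely $[0,\infty)$. Indeed, the largest eigenvalue of $k$ equally spaced collinear particles varies continuously from $k$ to $0$ as the spacing grows. By ergodicity, $X$ contains arbitrarily accurate and arbitrarily well isolated copies of each such configuration.

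We use boxes $\Lambda_l(u)=\{x:|x-u|_\infty\le l\}$ with $u\in\mathbb Z^d$, and set $\Lambda_l=\Lambda_l(0)$. We write

$$M_\Lambda=M_{X\cap\Lambda},\qquad G_\Lambda=(E-M_\Lambda)^{-1}.$$

Matrices of disjoint boxes are independent. Constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on $d$ and $\varepsilon$.

## III. Methods

We use two tools. A dilation of the positions controls resonances, and a multiscale analysis reduces localization to an estimate in one finite box.

### A. Dilation analysis

A dilation weakens every spring, so it lowers every nonzero eigenvalue. This gives an estimate of Wegner type [12]. Related uses of vector fields and of scaling appear in Refs. [13, 14].

**Lemma 1.** For $E\ge1$, $l\ge1$ and $0<\eta\le1/2$,

$$\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}M_{\Lambda_l})\le\eta\big)\le C(1+n)^2l^{2d}\eta^{1/3}.$$

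*Proof.* Put $\delta=\eta^{1/3}$. The probability that two particles of the box are closer than $\delta$ is at most $Cn^2l^d\delta$.

Condition on the particle number $N\ge1$, and write the positions as $\rho z_i$ with $\max_i|z_i|_\infty=1$. The radius $\rho$ is independent of $(z_i)$, and $\log\rho$ has density at most $dN$.

For $|x|\ge\delta$ and $t\ge0$ we have $f(e^tx)\le e^{-\delta^2t}f(x)$. Hence, in the range of $\rho$ where all distances are at least $\delta$, we have $M(e^t\rho)\le e^{-\delta^2t}M(\rho)$. Each ordered eigenvalue therefore lies in $[E-\eta,E+\eta]$ on an interval of $\log\rho$ of length at most $4\eta/\delta^2$. This contributes a probability of at most $4d\,\eta^{1/3}\,\mathbb E N^2$. ∎

### B. Multiscale analysis

Call $\Lambda=\Lambda_l(u)$ *$(m,E)$-good* if

$$\|G_\Lambda\|<e^{l^{1/4}},\qquad \|1_{\Lambda_1(u)}\,G_\Lambda\,1_{\partial\Lambda}\|_{\rm HS}<e^{-ml},\tag{3}$$

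where $\partial\Lambda=\{l-l^{3/4}<|x-u|_\infty\le l\}$ and HS denotes the Hilbert–Schmidt norm. Otherwise the box is *bad*.

The next criterion follows Fröhlich and Spencer and von Dreifus and Klein [15]. The passage from fixed to variable energy is related to Chulaevsky's [16]. We give the proof because the springs have infinite range and the dependence on $n$ matters.

**Proposition 2.** There is $l_*(d)$ with the following property. Suppose that $L_0\ge l_*$, $1+n\le\exp(L_0^{1/8})$, $2L_0^{-1/2}\le m_0\le1$, $E>1$, and

$$\mathbb P\big(\Lambda_{L_0}\text{ is }(m_0,E)\text{-bad}\big)<L_0^{-5d}.\tag{4}$$

Then, in a deterministic neighbourhood of $E$, the spectrum of $M$ is almost surely pure point, and every eigenvector obeys $|\psi(x)|\le C_\psi e^{-m_0|x|_\infty/8}$.

*Proof.* Goodness is an open condition in $E$. By Fatou's lemma, (4) holds on a compact interval $I\subset(1,\infty)$ with $E$ in its interior. Define

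$$L_{k+1}=L_k^{4/3},\qquad m_{k+1}=m_k(1-20L_k^{-1/4}).$$

For large $l_*$ we have $m_k\ge m_0/2\ge L_k^{-1/2}$. At stage $k$ abbreviate

$$l=L_k,\quad L=L_{k+1},\quad m=m_k,\quad w=l^{3/4},\quad b=l+2w+1,\quad K=e^{3l^{1/4}},\quad \theta=e^{-w^2/2}.$$

Note that $\theta=e^{-l^{3/2}/2}$ is much smaller than $e^{-L}$.

*Step 1: local inequalities.* Let $Y$ agree with $X$ in $\Lambda=\Lambda_r(u)$ and contain $N\le e^{l^{1/4}}$ particles. Suppose that $|\psi|\le1$ and that $(M_Y-E)\psi=0$ in $\Lambda$. Then $\psi=G_\Lambda\Gamma$ in $\Lambda$, where

$$\Gamma(x)=\sum_{y\in Y\setminus\Lambda}f(x-y)[\psi(x)-\psi(y)].$$

Write $[\psi]_S$ for the maximum of $|\psi|$ on $Y\cap S$. Pairs with $|x-y|_\infty>w$ contribute at most $2N\theta$ to $|\Gamma(x)|$. The other pairs lie in the shell $S_r=\{r-w<|x-u|_\infty\le r+w\}$ and contribute at most $2N[\psi]_{S_r}$. Passing to $\ell^2$ norms costs a factor $\sqrt N$. Thus

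$$[\psi]_{\Lambda_r(u)}\le K([\psi]_{S_r}+\theta)\qquad\text{if }\|G_{\Lambda_r(u)}\|\le e^{l^{1/4}},\tag{5}$$

$$[\psi]_{\Lambda_1(u)}\le K\big(e^{-ml}[\psi]_{\Lambda_{l+w}(u)}+\theta\big)\qquad\text{if }\Lambda_l(u)\text{ is good}.\tag{6}$$

*Step 2: induction at fixed $E\in I$.* Assume that $\Lambda_l$ is $(m,E)$-bad with probability at most $l^{-5d}$. Put $J=\lfloor(L-l)/b\rfloor-1$. Consider the event that

- $\Lambda_L$ contains at most $e^{l^{1/4}}$ particles;
- $\|G_\Lambda\|\le e^{l^{1/4}}$ for $\Lambda=\Lambda_L$ and for $\Lambda=\Lambda_{jb}$, $1\le j\le J$;
- no two bad boxes $\Lambda_l(u)$ with $u\in\Lambda_L$ are disjoint.

By Markov's inequality, Lemma 1 and independence, it fails with probability at most

$$CL^{2d+1}e^{2l^{1/8}-l^{1/4}/3}+(3L)^{2d}l^{-10d}\le L^{-5d}.$$

On this event take $\psi=e^{-l^{1/4}}G_{\Lambda_L}\delta_y$ with $y\in\partial\Lambda_L$. Then $|\psi|\le1$, and $\psi$ solves the homogeneous equation in $\Lambda_{L-l}$.

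All bad centres lie within distance $2l$ of one point. Hence, for all but at most four $j$, the shell $S_{jb}$ is covered by cores $\Lambda_1(u)$ of good boxes. For these $j$, Eqs. (5) and (6) give

$$[\psi]_{\Lambda_{jb}}\le K^2e^{-ml}[\psi]_{\Lambda_{(j+1)b}}+2K^2\theta .$$

For the remaining $j$ we use $[\psi]_{\Lambda_{jb}}\le[\psi]_{\Lambda_{(j+1)b}}$. We have

$$J-4\ge (L/l)(1-10l^{-1/4}),\qquad K^2e^{-ml}\le e^{-ml(1-6l^{-1/4})}\le\tfrac12 .$$

Iteration yields

$$[\psi]_{\Lambda_1}\le e^{-mL(1-16l^{-1/4})}+4K^2\theta .$$

The Hilbert–Schmidt norm in (3) is at most $e^{2l^{1/4}}$ times the right side, which is less than $e^{-m_{k+1}L}$. Thus the probability bound holds at every scale.

*Step 3: all energies at once.* Consider a box with $N$ particles. The first condition in (3) fails on $N$ closed intervals of energies. The second fails where a polynomial in $E$ of degree $2N$ is nonnegative, as one sees by multiplying by $\det(E-M_\Lambda)^2$. The bad energies in $I$ therefore form at most $3N$ closed intervals.

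If the bad sets of two disjoint boxes meet, one set contains a left endpoint of an interval of the other. By independence and Step 2, this has probability at most $6\,\mathbb EN\,l^{-5d}$.

Summing over pairs of centres in $\Lambda_{20L}$ gives $Cn\,l^{-4d/3}$, which is summable in $k$. Almost surely, for large $k$ and all $E\in I$, no two such disjoint boxes are both bad.

*Step 4: eigenvectors.* Let $\psi\ne0$ be a polynomially bounded solution of $M\psi=E\psi$ with $E\in I$. Particle numbers and $\psi$ grow polynomially, so for large $k$ the proof of (6) applies to $X$ and to all centres in $\Lambda_{20L}$. The extra powers of $l$ are absorbed in $K$.

Choose $u_0$ with $[\psi]_{\Lambda_1(u_0)}>0$. By (6), $\Lambda_l(u_0)$ is bad for large $k$. Hence all boxes disjoint from it, with centres in $\Lambda_{20L}$, are good.

For $R=|x-u_0|_\infty\in[8l,8L]$ we can therefore iterate (6) $\lceil R/3l\rceil$ times, starting at $x$. For large $k$ this gives

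$$|\psi(x)|\le l^{C_\psi}(Ke^{-ml})^{R/3l}+2K\theta\le e^{-m_0R/8}.$$

These ranges cover all large $R$.

Finally, let $\mu_{xy}$ be the spectral measures of $M$. Put $\nu=\sum_x c_x\mu_{xx}$ with $c_x=(1+|x|)^{-d-1}$. For $\nu$-almost every $E$, the densities $\Phi(x,y)=d\mu_{xy}/d\nu$ satisfy

$$|\Phi(x,y)|\le(c_xc_y)^{-1/2},\qquad \sum_xc_x\Phi(x,x)=1,\qquad (M-E)\Phi(\cdot,y)=0.$$

So $\nu$-almost every $E\in I$ has a nonzero polynomially bounded solution, and is thus an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. ∎

## IV. Technical details

Fix $\varepsilon>0$. From now on $n$ is large, depending only on $d$ and $\varepsilon$. Set

$$\kappa=\sqrt{\log n},\quad h=\log\kappa,\quad r_0=\kappa h^2,\quad L=\kappa^{18},\quad \tau=n^{-1/2}L^{-6d},\quad \gamma=\varepsilon\sigma/4 .$$

Fix an energy

$$E\ge E_*=E_0+\sigma(s_0+\varepsilon),\qquad s_0=\sqrt{d\log\log n}=\sqrt{2dh}.\tag{7}$$

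All estimates below are uniform in $E$.

**Lemma 3.** For a unit cube $Q$ and $1\le s\le\kappa$,

$$\mathbb P\Big(\sup_QV_X>E_0+s\sigma\Big)\le Cs^{2d}e^{-s^2/2}.$$

*Proof.* Let $v=(V_X-E_0)/\sigma$. Campbell's formula gives, for $|\lambda|\le\sqrt n$ and $|\alpha|\le d$,

$$\log\mathbb E\,e^{\lambda\partial^\alpha v}=\frac{\lambda^2}{2}\,\frac{\int(\partial^\alpha f)^2}{\int f^2}+O(|\lambda|^3n^{-1/2}).\tag{8}$$

Thus $\|\partial^\alpha v\|_p\le C\sqrt p$ for $1\le p\le n$.

Apply the inequality $\sup_Q|g|\le\sum_{\alpha\in\{0,1\}^d}\int_Q|\partial^\alpha g|$ to $g=e^{sv}$. Each term is $e^{sv}$ times at most $d$ factors of the form $s\,\partial^\alpha v$. Hölder's inequality with exponents $1+s^{-2}$ and $1+s^2$ gives

$$\mathbb E\sup_Qe^{sv}\le Cs^{2d}e^{s^2/2}.$$

Markov's inequality completes the proof. ∎

Let $Y=X\cap\Lambda_L$ and $N=\#Y$. A particle $x\in Y$ is *stiff* if $V_Y(x)>E-\gamma$. Link two stiff particles if their distance is at most $r_0$. The connected components are called *clusters* and denoted by $\mathcal C$. There are at most $CL^d$ of them.

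We call $Y$ *regular* if

- (a) each cell of the grid $\frac1{10}\mathbb Z^d$ contains at most $2n\,10^{-d}$ particles;
- (b) $V_Y\le E_0+\kappa\sigma$ on $Y$;
- (c) each cluster has diameter at most $hr_0$.

**Lemma 4.** $Y$ is regular with probability at least $1-CL^{-6d}$.

*Proof.* Condition (a) fails with probability at most $CL^de^{-cn}$. By Lemma 3, (b) fails with probability at most $L^Cn^{-1/2}$.

For (c), tile space with blocks of side $r_0$. Mark a block if the stiffness generated by the particles in it and in its $3^d-1$ neighbours exceeds $E_0+\sigma(s_0+\varepsilon/2)$ somewhere in the block. Under (a), the other particles of $Y$ contribute at most $Ne^{-r_0^2/2}\le1$. Hence every block with a stiff particle is marked.

Since $e^{-s_0^2/2}=\kappa^{-d}$, Lemma 3 bounds the marking probability by

$$p=Cr_0^d\,s_0^{2d}\,\kappa^{-d}e^{-\varepsilon s_0/2}\le Ch^{3d}e^{-\varepsilon\sqrt{dh/2}}\longrightarrow0.\tag{9}$$

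A cluster violating (c) yields a self-avoiding path of $j=\lfloor h/\sqrt d\rfloor$ touching marked blocks. Blocks whose indices agree modulo 3 are marked independently. Such a path therefore exists with probability at most $CL^d(3^dp^{3^{-d}})^j$. This is below $L^{-6d}$, because $\log L=18h$ and $p\to0$. ∎

## V. Results and discussions

We first state the localization theorem and prove it in three stages. We then turn to the participation ratio.

### A. Localization threshold

**Theorem 1.** For every $d\ge1$ and $\varepsilon>0$ there are $n_0$ and $C$ such that the following holds almost surely for each $n\ge n_0$. The spectrum of $M$ in

$$\Big[\,E_0+\sigma\big(\sqrt{d\log\log n}+\varepsilon\big),\ \infty\Big)$$

is pure point. Every eigenvector with eigenvalue in this range satisfies

$$|\psi(x)|\le C_\psi e^{-|x|/\xi},\qquad \xi=C\sqrt{\log n}\,\log\log n .$$

Since $\sigma/(2\omega_{\rm BP})=2^{-1-d/4}$, this range contains all frequencies given in the Introduction.

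We must verify (4). Fix a regular $Y$, and let $M(t)=D(t)-F(t)$ be the matrix of the dilated configuration $e^tY$, regarded as an operator on $\ell^2(Y)$. Its springs are $f_t(x)=\exp(-e^{2t}|x|^2/2)$.

For complex $|t|\le1/10$ we have $|f_t(x)|\le e^{-0.4|x|^2}$. By (a), $D(t)$ and $F(t)$ are holomorphic there, with norms at most $Cn$.

We remove the stiff particles' excess stiffness with the $t$-independent diagonal matrix

$$W=(V_Y-E+\gamma)_+=\sum_{\mathcal C}W_{\mathcal C},$$

where $W_{\mathcal C}$ is its restriction to $\mathcal C$. By (b), $\|W\|\le\kappa\sigma$. Put $\Delta(t)=E-D(t)+W$. Cauchy's estimate gives $\|D(t)-D(0)\|\le Cn|t|$, so

$$\operatorname{Re}\Delta(t)\ge\gamma/2\qquad(|t|\le2\tau).\tag{10}$$

For real $|t|\le\tau$, define $R=(\Delta+F)^{-1}$. Then $E-M(t)=R^{-1}-W$.

### B. Tunnelling between clusters

The usual Combes–Thomas argument [17] gives a decay rate of order gap over norm, which here is $n^{-1/2}$. Positivity of $\hat f$ gives a much larger rate.

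**Lemma 5.** For real $|t|\le\tau$ and $S,S'\subset Y$,

$$\|1_SR1_{S'}\|\le L^Cn^{-1/2}e^{-\operatorname{dist}(S,S')/\kappa}.$$

*Proof.* Work with the dilated positions, which changes distances by less than one. Let $a\in\mathbb R^d$ with $|a|=1/\kappa$. The symmetric part of $e^{a\cdot x}Fe^{-a\cdot x}$ has kernel $f(x)\cosh(a\cdot x)$, whose Fourier transform is

$$(2\pi)^{d/2}e^{|a|^2/2}e^{-|q|^2/2}\cos(a\cdot q).$$

This is nonnegative for $|q|\le\pi\kappa/2$. For all $q$ it is therefore at least $-Cn^{-\pi^2/16}e^{-|q|^2/4}$.

Up to a constant, $e^{-|q|^2/4}$ is the transform of $e^{-|x|^2}$. The matrix with that kernel has norm at most $Cn$ by (a). Hence

$$\operatorname{Re}\big(e^{a\cdot x}Fe^{-a\cdot x}\big)\ge-Cn^{1-\pi^2/16}\ge-\gamma/4,$$

because $\pi^2/16>1/2$. With (10), this gives $\|e^{a\cdot x}Re^{-a\cdot x}\|\le4/\gamma$.

For two unit cubes, choose $a$ along the line joining their centres. Summing over the $O(L^{2d})$ pairs of cubes proves the claim. ∎

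Next we show that the tunnelling uses few channels.

**Lemma 6.** There is a real orthogonal projection $\Pi$ of rank at most $L^C$, independent of $t$ and commuting with every $1_{\mathcal C}$, with the following property. If $A=\Pi+n^{-2}(1-\Pi)$, then for $\mathcal C\ne\mathcal C'$ and real $|t|\le\tau$,

$$\|A^{-1}1_{\mathcal C}R1_{\mathcal C'}A^{-1}\|\le L^Cn^{-1/2}e^{-\operatorname{dist}(\mathcal C,\mathcal C')/\kappa}.\tag{11}$$

*Proof.* Let $J=\lceil L^3\rceil$. By (10) and Cauchy's estimate, for $|t|\le\tau$,

$$\Delta(t)^{-1}_{xx}=\sum_{j<J}t^jg_j(x)+O(2^{-J}).$$

Also, $e^{2t}|x-y|^2/2\le4dL^2$ in the box. Taylor's formula for the exponential approximates $f_t(x-y)$ within $e^{-J}$ by a polynomial in $x$ of degree at most $2J$.

Let $\Pi$ project onto the span of the vectors $1_{\mathcal C}(x)g_j(x)x^\alpha$, for all clusters, $j<J$ and $|\alpha|\le2J$. It has the stated rank and commutation properties. Applying the two approximations to each column of $1_{\mathcal C}\Delta^{-1}F$ gives

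$$\|(1-\Pi)1_{\mathcal C}\Delta^{-1}F\|\le CN2^{-J}\le e^{-L^2}.$$

Now $R=\Delta^{-1}-\Delta^{-1}FR$, with $\Delta$ diagonal and $\|R\|\le1$. Therefore $\|(1-\Pi)1_{\mathcal C}R1_{\mathcal C'}\|\le e^{-L^2}$. By symmetry, the same bound holds with $1-\Pi$ on the right.

The left side of (11) is thus at most $\|1_{\mathcal C}R1_{\mathcal C'}\|+3n^4e^{-L^2}$. Lemma 5 bounds the first term. The second is negligible because all distances are $O(L)$. ∎

### C. Resonances of the clusters

We now average over the dilation. The argument combines spectral averaging by analytic continuation [18] with the fractional-moment idea [19]. Write $\langle\cdot\rangle_t$ for the uniform average over $[-\tau,\tau]$.

**Lemma 7.** Let $W'$ be diagonal with $0\le W'\le W$. Then $E-M(t)+W'$ is invertible for all but finitely many $t\in[-\tau,\tau]$. For real vectors $g,g'$,

$$\Big\langle\big|g^{T}(E-M(t)+W')^{-1}g'\big|^{1/2}\Big\rangle_t\le C\Big(\frac{\|g\|\,\|g'\|}{n\tau}\Big)^{1/2}.$$

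*Proof.* Put $\beta=1/400$ and $B(t)=e^{\beta t}(E-M(t)+W')$. The matrix $-\dot M(0)$ has the form (1) with springs $|x|^2f(x)$. Consequently

$$-\dot M(0)-\beta M(0)\ge-\beta M_<,$$

where $M_<$ retains only the springs of length less than $1/20$.

An open ball of that radius meets at most $2^d$ grid cells. By (a), $\|M_<\|\le4n\,5^{-d}\le E/2$. It follows that $\dot B(0)\ge\beta E/2$.

The Taylor coefficients of $B$ are real symmetric, and $\|B(t)\|\le CE$ for $|t|\le1/10$. Using $|\operatorname{Im}t^j|\le j|t|^{j-1}\operatorname{Im}t$, we obtain

$$\operatorname{Im}B(t)\ge\tfrac14\beta E\operatorname{Im}t\qquad(|t|<2\tau,\ \operatorname{Im}t>0).$$

In particular $\det B$ is not identically zero, which proves the first assertion.

For $g\ne0$, the function $\chi(t)=i\,g^TB(t)^{-1}g$ has positive real part in this half-disc, and $|\chi(i\tau)|\le C\|g\|^2/(n\tau)$. The harmonic function $\operatorname{Re}\sqrt\chi$ is at least $|\chi|^{1/2}/\sqrt2$.

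Harmonic measure seen from $i\tau$ has density at least $c/\tau$ on $[-\tau,\tau]$. Fatou's lemma therefore gives $\langle|\chi|^{1/2}\rangle_t\le C|\chi(i\tau)|^{1/2}$. Polarization, after normalizing $g$ and $g'$, proves the general case. ∎

The scattering matrix of a cluster is

$$T_{\mathcal C}=W_{\mathcal C}+W_{\mathcal C}(R^{-1}-W_{\mathcal C})^{-1}W_{\mathcal C}.$$

Let $e_i$ be a real orthonormal eigenbasis of $A$, with eigenvalues $a_i$. Then

$$\sum_i\sqrt{a_i}\le\operatorname{rank}\Pi+N/n\le L^C,$$

$$\|AT_{\mathcal C}A\|^{1/2}\le\sum_{i,j}\sqrt{a_ia_j}\;|e_i^TT_{\mathcal C}e_j|^{1/2}.$$

Apply Lemma 7 with $W'=W-W_{\mathcal C}$, $g=W_{\mathcal C}e_i$ and $g'=W_{\mathcal C}e_j$. Since $\|W\|\le\kappa\sigma$, we get

$$\big\langle\|AT_{\mathcal C}A\|^{1/2}\big\rangle_t\le L^Cn^{1/4}.$$

Now use Markov's inequality and sum over the clusters. After increasing $C$, for all $t\in[-\tau,\tau]$ outside a set of relative measure $L^{-6d}$,

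$$\|AT_{\mathcal C}A\|\le L^C\sqrt n\qquad\text{for every }\mathcal C.\tag{12}$$

The powers of $n$ in (11) and (12) cancel. This cancellation allows clusters as close as $r_0=\kappa h^2$.

### D. Multiple scattering and proof of Theorem 1

Take $t$ for which (12) holds and $E-M(t)$ is invertible. Let $\psi=(E-M(t))^{-1}\delta_y$ and $\zeta_{\mathcal C}=W_{\mathcal C}\psi$. The resolvent identity gives

$$\psi=R\Big(\delta_y+\sum_{\mathcal C}\zeta_{\mathcal C}\Big),\qquad \zeta_{\mathcal C}=T_{\mathcal C}R\Big(\delta_y+\sum_{\mathcal C'\ne\mathcal C}\zeta_{\mathcal C'}\Big).\tag{13}$$

Put $z_{\mathcal C}=\|A\zeta_{\mathcal C}\|$ and $\rho_{\mathcal C}=\operatorname{dist}(\mathcal C,y)$. Lemma 5, Eqs. (11) and (12), and $\|A^{-1}\|\le n^2$ imply

$$z_{\mathcal C}\le n^3e^{-\rho_{\mathcal C}/\kappa}+L^C\sum_{\mathcal C'\ne\mathcal C}e^{-\operatorname{dist}(\mathcal C,\mathcal C')/\kappa}z_{\mathcal C'}.$$

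Distinct clusters are more than $r_0$ apart. By (c),

$$\rho_{\mathcal C}\le\rho_{\mathcal C'}+(h+1)\operatorname{dist}(\mathcal C,\mathcal C').$$

Set $\mu=1/[2\kappa(h+1)]$ and $z_*=\max_{\mathcal C}e^{\mu\rho_{\mathcal C}}z_{\mathcal C}$. Then

$$z_*\le n^3+L^Ce^{-h^2/2}z_* .$$

Since $L=e^{18h}$, the last coefficient tends to zero, and $z_*\le2n^3$.

Insert this in the first equation of (13), and use Lemma 5 and $e^{\mu hr_0}\le n$. The result is

$$\big|(E-M(t))^{-1}_{xy}\big|\le n^7e^{-\mu|x-y|}\qquad(x,y\in Y).\tag{14}$$

We have $N\le n^2$, $L^{1/4}\gg\log n$ and $\mu L\gg\log n$. Hence (14) implies that the configuration $e^tY$ in the box $\Lambda_{e^tL}$ is $(\mu/4,E)$-good.

By Lemma 4 and Fubini's theorem, there is a deterministic $t\in[-\tau,\tau]$ for which this fails with probability at most $CL^{-6d}$.

It remains to restore the density. The configuration $e^tY$ is Poisson with density $ne^{-dt}$ in $\Lambda_{e^tL}$. Its total variation distance from $X\cap\Lambda_{e^tL}$ equals the distance between the two particle numbers. Poisson variables with means $\lambda$ and $\lambda'$ have distance at most $|\sqrt\lambda-\sqrt{\lambda'}|$. Here this gives

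$$C\tau\sqrt{nL^d}=CL^{-11d/2}.$$

Thus (4) holds with $L_0=e^tL$ and $m_0=\mu/4$. The other hypotheses of Proposition 2 hold because $L=(\log n)^9$. Countably many of the resulting neighbourhoods cover $[E_*,\infty)$, and $m_0$ is the same for all of them. This proves Theorem 1. ∎

### E. Participation ratio

For this subsection, place $N$ independent uniform particles in a periodic box of volume $\mathcal V$, with $N/\mathcal V\to n$, and periodize $f$. Let $e^k$ be real orthonormal eigenvectors, with eigenvalues $\lambda_k$. Their participation ratios are

$$P^k=\frac1{N\sum_i(e_i^k)^4}.$$

**Theorem 2.** There is $C=C(d)$ such that, for each sufficiently large $n$, with probability tending to one as $N\to\infty$,

$$\frac1N\sum_kP^k\le\frac{C(\log n)^{(d+3)/2}}{n}.$$

*Proof.* The idea is that a typical mode lives on particles whose stiffness nearly equals its eigenvalue. Write $\|\cdot\|_1$ for the trace norm.

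*Step 1: the diagonal.* By the law of large numbers, the empirical distribution of the entries $D_i$ converges in probability, together with its mean, to the law of $1+V_X(0)$.

The characteristic function $\varphi$ of this variable satisfies

$$|\varphi(t)|=\exp\Big(-n\int[1-\cos(tf(x))]\,dx\Big)\le e^{-cn\min(t^2,1)}.$$

For small $t$ this follows by Taylor expansion, and for large $t$ from the Riemann–Lebesgue lemma. Esseen's inequality [20] bounds the probability of any interval of length $b$ by $Cb\int_{|t|\le1/b}|\varphi|$. For $b=n^{-1/2}$ this is at most $C/n$.

Put $\Theta=3\kappa\sigma$. Covering by such intervals, and using (8) with $\lambda=\pm3\kappa$, we find with probability tending to one that

$$\frac1N\#\{i:|D_i-\lambda|\le b\}\le C\Big(\frac b{\sqrt n}+\frac1n\Big)\quad\text{for all }\lambda\text{ and }b\ge0,\tag{15}$$

$$D-E_0=D'+D'',\qquad \operatorname{rank}D'\le\|D'\|_1\le N/n,\qquad\|D''\|\le\Theta .$$

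Here $D'$ collects the entries of modulus greater than $\Theta$.

*Step 2: the off-diagonal part.* Fourier expansion gives $F=\mathcal V^{-1}\sum_q\hat f(q)u_qu_q^*$, where $u_q=(e^{iq\cdot x_i})_i$. Bound the terms with $|q|\le2\kappa$ by their rank and the others by their trace. Weyl's inequality gives

$$r:=\operatorname{Tr}\min(F,1)\le CN\kappa^d/n .$$

Let $Q$ be the spectral projection of $F$ on $(1,\infty)$. Then $\operatorname{rank}Q\le r$, and $(1-Q)F$ has norm at most $1$ and trace at most $r$. Consequently, at most $r+N/n$ eigenvalues satisfy $|\lambda_k-E_0|>\Theta+1$. For these modes we use $P^k\le1$.

Let $U$ have the remaining eigenvectors as columns, and let $\Lambda$ be the diagonal matrix of their eigenvalues. Then $FU=DU-U\Lambda$, so

$$QFU=QD'U+QD''U-QU(\Lambda-E_0).$$

Adding the contribution of $(1-Q)FU$ gives

$$\|FU\|_1\le N/n+r(2\Theta+2)\le CN\kappa^{d+1}n^{-1/2}.\tag{16}$$

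*Step 3: concentration of the modes.* We use an elementary double operator integral [21]. Define

$$\phi(u)=\arctan(u\sqrt n)-\arctan(u/\sqrt n)=\int_0^\infty\frac{e^{-t/\sqrt n}-e^{-t\sqrt n}}{t}\,\sin(tu)\,dt .$$

The weight multiplying the sine is positive and has integral $\log n$. Also $u\phi(u)\ge0$ for all $u$, and $u\phi(u)\ge c\min(|u|,\sqrt n)$ for $|u|\ge n^{-1/2}$.

We have $(D_i-\lambda_k)U_{ik}=(FU)_{ik}$ and $|\operatorname{Tr}(U^Te^{itD}FUe^{-it\Lambda})|\le\|FU\|_1$. Therefore

$$\sum_{i,k}U_{ik}^2\,(D_i-\lambda_k)\,\phi(D_i-\lambda_k)\le\|FU\|_1\log n .$$

Set $b_k=\sum_iU_{ik}^2\min(|D_i-\lambda_k|,\sqrt n)$. By (16),

$$\sum_kb_k\le CN\kappa^{d+3}n^{-1/2}.$$

If $2b_k<\sqrt n$, at least half the weight of $e^k$ lies on the particles with $|D_i-\lambda_k|\le2b_k$. By the Cauchy–Schwarz inequality, $P^k$ is at most four times the fraction of such particles. Equation (15) gives

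$$P^k\le C(b_k/\sqrt n+1/n).$$

This bound is trivial if $2b_k\ge\sqrt n$. Summing over $k$ proves the theorem. ∎

## VI. Conclusions and outlook

Theorem 1 turns the localization observed in Ref. [9] into a statement about the infinite system. It places any mobility edge at most about $\sqrt{d\log\log n}$ standard deviations of the local stiffness above the boson peak.

Theorem 2 changes the interpretation of the peak at high density. Isotropic random vectors have participation ratio close to $1/3$, but only a fraction $n^{-1+o(1)}$ of the modes can have a participation ratio bounded away from zero. The bound does not distinguish extended from localized modes, so a small participation ratio alone cannot locate the mobility edge in this limit. GOE level statistics remain possible.

The form of the threshold has a simple origin. At $s$ standard deviations above the peak, stiff regions have density about $e^{-s^2/2}$, and they communicate over distances of order $\sqrt{\log n}$. They begin to form a connected network when

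$$(\log n)^{d/2}e^{-s^2/2}\approx1,$$

which is $s^2\approx d\log\log n$. This suggests that Theorem 1 gives the leading position of the mobility edge in $d=3$, slightly above $\omega_{\rm BP}$. That suggestion is heuristic, since we do not prove that extended modes exist.

Our results are asymptotic. We have not estimated $n_0$, and we make no claim about the densities of order one simulated in Ref. [9]. The range in Theorem 1 contains a vanishing fraction of all modes as $n\to\infty$. The spectral type between $\omega_{\rm BP}$ and this range, and Poisson level statistics within it, remain open.
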